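# The Complexity of Separating Straight-Line String Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdulla, Atig, Dave and Krishna proved that separability of straight-line string constraints by piecewise testable languages is decidable, and left its complexity open. We determine this complexity for every alphabet size. The problem is coNP-complete over one letter, $\mathbf F_{k+1}$-complete over $k\ge2$ letters, and Ackermann-complete when the alphabet is part of the input. In particular, it is Tower-complete over a binary alphabet. Our second result is the corresponding classification for context-free languages, for which the problem is also Ackermann-complete. Finally, we show that separability by positive piecewise testable languages is co-2NEXPTIME-complete for straight-line constraints and coNEXPTIME-complete for right-sided ones.

## 1 Introduction

Straight-line (SL) string constraints [13] describe the executions of loop-free programs that concatenate strings, apply transducers and test regular properties. Satisfiability of one SL formula is decidable, but satisfiability of a conjunction of two is not. One can still try to refute such a conjunction with a *separator*, or interpolant: a simple set that contains all solutions of the first formula and no solution of the second.

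Abdulla, Atig, Dave and Krishna [1] initiated the study of this problem. They showed that the existence of a regular separator is undecidable, whereas the existence of a piecewise testable (PTL) separator is decidable. Their proof relies on the general procedure of Czerwiński et al. [7] and gives no complexity bound. As they point out, the complexity was open even for context-free languages. For positive piecewise testable (PosPTL) separators they proved decidability, and placed the problem for right-sided formulas between PSPACE and EXPSPACE.

In this paper we give matching upper and lower bounds for these problems. PTL-separability is complete for the following classes (Theorems 11 and 15), where $\mathbf F_3=\textsf{Tower},\mathbf F_4,\dots,\mathbf F_\omega=\textsf{Ackermann}$ are the fast-growing classes of [17].

| | 1 letter | 2 letters | $k\ge3$ letters | alphabet in the input |
|---|---|---|---|---|
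| SL formulas | coNP | Tower | $\mathbf F_{k+1}$ | Ackermann |
| Context-free grammars | coNP | coNEXPTIME | $\mathbf F_k$ | Ackermann |

Thus no primitive recursive algorithm exists for either kind of input. The separators themselves can be forced to have Ackermannian size, and hardness already holds with two variables (Corollary 12).

For the upper bounds, we repeatedly refine an ideal of the subword order. A refinement increases the size of the ideal only polynomially, and only when it breaks up a factor $B^*$ into factors over smaller alphabets. This ties the complexity to the number of letters.

The lower bounds face a different difficulty. A piecewise testable language cannot count beyond a threshold, so two disjoint sets of encoded computations are usually inseparable. We use each letter to delimit one level of nested loops, and bound each loop by a value computed earlier. We then prove that the two sets are separable exactly when they are disjoint.

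Lastly, we show that PosPTL-separability is co-2NEXPTIME-complete for SL formulas and coNEXPTIME-complete for right-sided formulas (Theorem 16). The proof of one known lemma and the cases of small alphabets are in the appendix.

**Related work.** PTL-separability of regular languages is in PTIME [6, 16]. We use its characterizations by zigzags [6] and by adherent ideals [9], and the product representation of ideals from [2]. The closest precursor of our upper bound is the bound of Holub, Masopust and Thomazo [11] on finite zigzags between regular languages, which is exponential in the alphabet size. Descending chains of downward closed sets are used for complexity analysis in [12]. Elementary bounds for computing one downward closure are now known even for indexed languages [14], but they do not bound the number of refinements. Our lower bounds borrow nested loops from [15] and a piecewise affine coding of counter machines from [4]. Splitting variables along concatenations, and using concatenation to make exponentially many copies, are ideas from [13]. NEXPTIME and 2NEXPTIME bounds for satisfiability in a different constraint language involving subwords appear in [3].

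## 2 Preliminaries

**Notations.** We write $[i,j]=\{i,\dots,j\}$, and $|w|_a$ for the number of occurrences of the letter $a$ in $w$. The subword order $\preceq$ is extended componentwise to $(\Sigma^*)^n$, where it is a well-quasi-order [10]. The upward and downward closures of $L$ are $L{\uparrow}$ and $L{\downarrow}$. A *chain* is an infinite sequence $z^0\preceq z^1\preceq\cdots$. It *stabilizes* if it is eventually constant, that is, if its lengths are bounded.

**String constraints.** A $K$-tape automaton is a finite automaton with transition labels in $(\Sigma\cup\{\epsilon\})^K$. A transducer is a 2-tape automaton. It is *functional* if each input has at most one output.

An *SL formula* $\Psi$ over $x_1,\dots,x_n$ is, up to renumbering the variables, a conjunction of

- membership constraints $x_i\in\mathcal L(\mathcal A)$, where $\mathcal A$ is a finite automaton, and
- relational constraints $x_i\in\mathcal T_i(t_i)$, one for each $i\in[1,d]$, where $\mathcal T_i$ is a transducer and the term $t_i$ is a nonempty concatenation of variables $x_j$ with $j>i$.

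The variables $x_1,\dots,x_d$ are *dependent* and the others are *independent*. The formula is *right-sided* if its terms contain only independent variables. Its set of solutions is $\mathcal L(\Psi)\subseteq(\Sigma^*)^n$.

**The separability problem.** A *piece* is a set $\{u\}{\uparrow}$ with $u\in(\Sigma^*)^n$. A PTL is a finite Boolean combination of pieces, and a PosPTL is such a combination without complements. These are the classes $n$-PTL and $n$-PosPTL of [1]. Every upward closed set is a finite union of pieces, so every downward closed set is a PTL. A set $S$ *separates* $I$ from $E$ if $I\subseteq S$ and $S\cap E=\emptyset$.

**Ideals and zigzags.** An *ideal* is a nonempty downward closed set in which any two elements have an upper bound. An ideal contained in a finite union of downward closed sets is contained in one of them. An ideal $D$ is *adherent* to $L$ if $(L\cap D){\downarrow}=D$. A *zigzag* between $I$ and $E$ is a chain with $z^i\in I$ for even $i$ and $z^i\in E$ for odd $i$.

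**Lemma 1** ([6, 9]; see Appendix A). *For $I,E\subseteq(\Sigma^*)^n$, the following are equivalent:*

1. *No PTL separates $I$ from $E$.*
2. *Some ideal is adherent to both $I$ and $E$.*
3. *There is a zigzag between $I$ and $E$.*

In particular, if all zigzags stabilize, then $I$ and $E$ are PTL-separable iff they are disjoint.

**Fast-growing classes.** Following [17], let $F_0(x)=x+1$, $F_{j+1}(x)=F_j^{x+1}(x)$ and $F_\omega(x)=F_{x+1}(x)$, where exponents denote iteration. So $F_1(x)=2x+1$ and $F_2(x)=2^{x+1}(x+1)-1$. These functions are increasing, and $x<F_j(x)\le F_{j+1}(x)$. Since $F_j^t(0)\ge t$, we have
$$F_j^{2t+1}(0)\ge F_{j+1}(t).\tag{1}$$
Every elementary function is bounded by some $F_2^c$, and for $j\ge2$ we have
$$F_2^c(F_{j+1}(x))\le F_{j+1}(x+c).\tag{2}$$

For $3\le\alpha\le\omega$, the class $\mathbf F_\alpha$ consists of the problems decidable in deterministic time $F_\alpha(p(\cdot))$, for some $p$ in a level below $\alpha$ of the extended Grzegorczyk hierarchy. Elementary functions $p$ are always allowed. Hardness is defined by reductions from the same lower levels.

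The following problem is $\mathbf F_\alpha$-complete [17, Section 2.3.2]: given a deterministic counter machine $\mathcal M$, started with zero counters, whose sum of counters stays below $F_\alpha(|\mathcal M|)$, does $\mathcal M$ halt? Counting configurations and using (2) shows that a halting $\mathcal M$ halts within $F_\alpha(|\mathcal M|+2)$ steps.

## 3 PTL-Separability of String Constraints

We first compute downward closures of solution sets and derive the upper bound. We then give the reduction for the lower bound, and combine the two in Theorem 11.

### 3.1 From SL formulas to patterns

An *atom* is either a set $a^?=\{\epsilon,a\}$, of *level* $0$, or a set $B^*$ with $\emptyset\ne B\subseteq\Sigma$, of level $|B|$. A *product* is a finite, possibly empty, concatenation of atoms. A *pattern* is an $n$-tuple of products. It denotes their Cartesian product, which is an ideal. Its *size* is its total number of atoms.

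A *description* of $R\subseteq(\Sigma^*)^n$ consists of a multi-tape automaton and lists $\tau_1,\dots,\tau_n$ of its tapes, with no tape listed twice. We require that $R$ is the set of tuples obtained from accepting runs by concatenating, for each $i$, the contents of the tapes in $\tau_i$.

**Lemma 2.** *Let $\Psi$ be an SL formula whose automata and transducers have at most $q\ge2$ states. Then $\mathcal L(\Psi)$ has a description with $K$ tapes and at most $q^{2K}$ states, computable in time polynomial in $|\Psi|$ and $(q|\Sigma|)^K$. The number $K$ does not depend on the automata and transducers. It is $2^{O(|\Psi|)}$ in general, and polynomial if $\Psi$ is right-sided.*

*Proof.* Start with one state and one tape per independent variable, with loops that write any letter on any tape. Add the dependent variables in the order $x_d,\dots,x_1$.

To add $x_i\in\mathcal T_i(t_i)$, let $\rho_1,\dots,\rho_m$ be the concatenation of the lists of the variables in $t_i$. A tape may occur here several times. Create $m$ new tapes, which form $\tau_i$. The new automaton guesses states $q_0,\dots,q_m$ of $\mathcal T_i$, with $q_0$ initial and $q_m$ final, and runs $m$ copies of $\mathcal T_i$ alongside the old automaton. Copy $\ell$ must go from $q_{\ell-1}$ to $q_\ell$. It reads each letter when that letter is written on tape $\rho_\ell$, may take transitions with empty input at any time, and writes on the $\ell$-th new tape.

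This is correct because a run on a concatenation of $m$ words splits into $m$ runs. Storing the current and target state of each copy multiplies the number of states by at most $q^{2m}$. A membership constraint is treated in the same way, as a transducer without output whose new tapes are left unlisted.

A constraint whose term has length $r$ multiplies the number of tapes by at most $r+1$. In a right-sided formula, each constraint adds at most $|\Psi|$ tapes. ∎

A *route* of a description is a sequence $C_0,e_1,C_1,\dots,e_p,C_p$ of distinct strongly connected components $C_i$ and transitions $e_i$ from $C_{i-1}$ to $C_i$, where $C_0$ contains an initial state and $C_p$ a final state. To each tape we associate the product $B_0^*\,b_1^?\,B_1^*\cdots b_p^?\,B_p^*$. Here $B_i$ is the set of letters written on that tape by transitions inside $C_i$, and $b_i$ is the letter written by $e_i$. Trivial factors are omitted. Concatenating these products along $\tau_1,\dots,\tau_n$ gives the *pattern of the route*.

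**Lemma 3.** *If $R$ has a description with $K$ tapes and $N$ states, then $R{\downarrow}$ is the union of the patterns of its routes. Each has size at most $2KN$.*

*Proof.* Every accepting run follows a route, and its tuple lies in the pattern of that route. Conversely, a run can follow a given route and, in each component, repeat a closed walk through all its transitions arbitrarily often. Every member of the pattern lies below the tuple of such a run. The size bound follows from $p<N$. ∎

We say that $L$ has *exponent* $C\ge2$ if the following holds for every $s\ge2$ and every pattern $P$ of size at most $s$. The set $(L\cap P){\downarrow}$ is a finite union of patterns of size at most $s^C$, and these can be listed in time elementary in $s$ and in the size of the representation of $L$.

**Lemma 4.** *For every SL formula $\Psi$, the set $\mathcal L(\Psi)$ has exponent $2^{O(|\Psi|)}$.*

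*Proof.* Each component of $P$ is accepted by an automaton with at most $s+1$ states. Add these $n$ membership constraints to $\Psi$, and apply Lemmas 2 and 3 with $q=\max(|\Psi|,s+1)$. The patterns have size at most $2Kq^{2K}$, where $K=2^{O(|\Psi|)}$ does not depend on $s$. ∎

### 3.2 The upper bound

A *step* transforms a pattern by replacing one or more atoms, each by a possibly empty product of atoms of smaller level. Thus an atom of level $0$ can only be deleted. The *order* of the step is the highest level of a replaced atom.

**Lemma 5.** *Let $P'\subsetneq P$ be patterns. Some step transforms $P$ into a pattern that denotes the same set as $P'$ and has size at most that of $P'$.*

*Proof.* Consider one component, $f_1\cdots f_{m'}\subseteq e_1\cdots e_m$. If $f_\ell=a^?$, let $w_\ell=a$. If $f_\ell=B^*$, let $w_\ell=\beta^{m+1}$, where $\beta$ has length at least two and contains exactly the letters of $B$. Factor $w_1\cdots w_{m'}$ as $u_1\cdots u_m$ with $u_i\in e_i$.

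For each $\ell$, some factor $u_{\phi(\ell)}$ contains the letter $w_\ell$, or contains a whole copy of $\beta$ from $w_\ell$. In both cases $f_\ell\subseteq e_{\phi(\ell)}$. The map $\phi$ is nondecreasing, and it sends at most one atom to each atom of level $0$.

Group the atoms $f_\ell$ by their image. If the group of $e_i$ contains an atom equal to $e_i$, its product is $e_i$, and we keep $e_i$. Otherwise all its atoms have smaller level, and we replace $e_i$ by the group. Since $P'\ne P$, some atom in some component is replaced. ∎

**Lemma 6.** *Let $s\ge C\ge2$ and $j\ge1$. Consider a sequence of steps of order at most $j$, starting from a pattern of size at most $s$. Assume that, for all $b\ge2$, a step from a pattern of size at most $b$ gives size at most $b^C$. Then all sizes are at most $F_{j+1}^3(s)$. If $j\ge2$, they are at most $F_{j+1}(5s+3)$.*

*Proof.* A step of order $j$ decreases the number of atoms of level $j$, and a step of smaller order preserves it. So at most $s$ steps have order $j$.

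Let $j=1$. Steps of order $0$ decrease the size, so all sizes are at most $s^{C^s}\le s^{s^s}\le F_2^3(s)$.

Let $j\ge2$. A step of order $j$ raises a size bound $b\ge s$ to at most $b^b\le F_j^2(b)$. These steps separate at most $s+1$ stretches of steps of smaller order. By induction, each stretch raises a bound $b$ to at most $F_j^3(b)$. Hence all sizes are at most
$$F_j^{5s+3}(s)\le F_{j+1}(5s+3)\le F_{j+1}^2(s).\qquad∎$$

**Lemma 7.** *Let $|\Sigma|=k\ge2$, let $I,E\subseteq(\Sigma^*)^n$ have exponent $C$, and let $s=\max(n,C)$. PTL-separability of $I$ and $E$ is decidable in time elementary in the input size and $F_{k+1}(5s+3)$. If $n=1$ and $k\ge3$, this last quantity can be replaced by $F_k(5\cdot2^C+3)$.*

*Proof.* We build a tree of patterns with root $(\Sigma^*,\dots,\Sigma^*)$. At a node $P$, compute $(I\cap P){\downarrow}$ and $(E\cap P){\downarrow}$. If both equal $P$, then $P$ is a *successful* leaf. Otherwise choose $L\in\{I,E\}$ with $(L\cap P){\downarrow}\ne P$. The children of $P$ are the patterns listed for $(L\cap P){\downarrow}$, rewritten by Lemma 5 so that each results from a step.

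By Lemma 6, all patterns have size at most $F_{k+1}(5s+3)$. The patterns on a branch are distinct, so the tree is finite and can be built within the stated time.

A successful leaf shows inseparability, by Lemma 1. Conversely, let an ideal $D$ be adherent to $I$ and $E$. If $D$ is contained in an unsuccessful node $P$, then
$$D=(L\cap D){\downarrow}\subseteq(L\cap P){\downarrow},$$
so $D$ is contained in a child of $P$. Descending from the root, we reach a successful leaf.

If $n=1$, the first step removes the only atom of level $k$ and gives size at most $2^C$. All later steps have order at most $k-1$, which yields the second bound. ∎

### 3.3 The lower bound

Let $\Sigma=\{a_1,\dots,a_k\}$ with $k\ge2$. We write $a=a_1$ and $b=a_2$, and call $j$ the *rank* of $a_j$. For $j\in[1,k]$, every word factors uniquely as
$$x=v_0c_1v_1\cdots c_pv_p,\tag{3}$$
where the $c_\ell$ are letters of rank greater than $j$ and the $v_\ell$ are possibly empty words over $\{a_1,\dots,a_j\}$. We call $x[j,\ell]=v_\ell$ the *$j$-block* of index $\ell$. Two words are *$j$-aligned* if they have the same sequence $c_1\cdots c_p$.

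The next lemma finds, in a growing chain, a block that grows while everything before it stays fixed.

**Lemma 8.** *Let $(x^i)$ be a chain in $\Sigma^*$ that does not stabilize. There are $j\in[1,k]$, an index $\ell$ and a word $\pi$ with the following properties.*

- *(a) For all large $i$, the block $x^i[j,\ell]$ exists, and the part of $x^i$ before it is $\pi$.*
- *(b) If $(y^i)$ is a chain and each $y^i$ is $j$-aligned with $x^i$, then $y^i[j,\ell]\preceq y^{i+1}[j,\ell]$ for all large $i$. This includes the case $y^i=x^i$.*
- *(c) The number of letters $a_j$ in $x^i[j,\ell]$ tends to infinity.*

*Proof.* Call $(j,\ell,\pi)$ *good* if it satisfies (a) and (b) and the length of $x^i[j,\ell]$ tends to infinity. The triple $(k,0,\epsilon)$ is good. Take a good triple with $j$ minimal, and suppose that (c) fails.

Then $j>1$, and by (b) the block $x^i[j,\ell]$ eventually has a constant number $p$ of letters $a_j$. It consists of the $(j-1)$-blocks with indices $\ell_0,\dots,\ell_0+p$, where $\ell_0$ is the number of letters of rank at least $j$ in $\pi$.

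Let $(y^i)$ be a chain that is $(j-1)$-aligned with $(x^i)$. It is also $j$-aligned with $(x^i)$, and for large $i$ its block $y^i[j,\ell]$ consists of the $(j-1)$-blocks with these same indices. An embedding between two words with equally many letters $a_j$ matches those letters in order. Hence, by (b), each of these $p+1$ blocks eventually forms a chain.

For $y^i=x^i$, let $\ell'$ be the first of these indices whose block does not stabilize. The part of $x^i$ before that block is eventually a fixed word $\pi'$. So $(j-1,\ell',\pi')$ is good, a contradiction. ∎

**Encoding a counter machine.** Let $\mathcal M$ have states $0,\dots,Q-1$, initial state $0$ and $d$ counters. Let $p_1,\dots,p_d$ be the first primes. We code the configuration $(q,c_1,\dots,c_d)$ by $q+Q(N-1)$, where $N=\prod_i p_i^{c_i}$. The initial configuration has code $0$.

Every natural number has the form $q+Q(N-1)$ with $q<Q$ and $N\ge1$. Define $\sigma:\mathbb N\to\mathbb N$ by executing the instruction of $q$, where increments, decrements and tests become multiplications, divisions and divisibility tests on $N$. Let $H$ be the set of numbers whose state $q$ is halting, and let $\sigma$ fix these numbers. Then $\mathcal M$ halts within $T$ steps iff $\sigma^T(0)\in H$.

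The function $\sigma$ is affine on each residue class modulo $Q\prod_i p_i$. Therefore $a^h\mapsto a^{\sigma(h)}$ is computed by a transducer, and $\{ba^hba^{\sigma(h)}:h\in\mathbb N\}$ is generated by a context-free grammar. Both have size elementary in $|\mathcal M|$.

**Forcing long words.** For $j<k$ and $x$ factored as in (3), define
$$f_j(x)=a^{|v_0|_{a_j}}\,c_1\,a^{|v_1|_{a_j}}\cdots c_p\,a^{|v_p|_{a_j}},\qquad g_j(x)=c_1\,a^{2|v_0|+1}\,c_2\,a^{2|v_1|+1}\cdots c_p\,a^{2|v_{p-1}|+1}.$$
Both words are $j$-aligned with $x$. The map $f_j$ is a morphism. The map $g_j$ is computed by a functional transducer which, at the start of each block, guesses the letter that follows the block, or guesses that there is none.

The equation $f_j(x)=g_j(x)$ says that $|v_0|_{a_j}=0$ and $|v_{\ell+1}|_{a_j}=2|v_\ell|+1$ for all $\ell<p$.

**Lemma 9.** *For every $p$ there is a word $W(p)$ with exactly $p$ letters $a_k$ such that $f_j(W(p))=g_j(W(p))$ for all $j<k$. Moreover, $|W(2h+1)|\ge F_k(h)$.*

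*Proof.* For $j=1,\dots,k-1$ we define words $V_j(0),V_j(1),\dots$. Put $\nu_j(0)=0$ and $\nu_j(\ell+1)=2|V_j(\ell)|+1$. Let $V_1(\ell)=a^{\nu_1(\ell)}$. For $j\ge2$, form $V_j(\ell)$ from the next $\nu_j(\ell)+1$ unused words of the sequence $V_{j-1}(0),V_{j-1}(1),\dots$, joined by letters $a_j$. Set
$$W(p)=V_{k-1}(0)\,a_k\,V_{k-1}(1)\cdots a_k\,V_{k-1}(p).$$
The $j$-blocks of $W(p)$ form an initial segment of the sequence $V_j$, and $|V_j(\ell)|_{a_j}=\nu_j(\ell)$. So the equations hold.

We show by induction on $j$ that $|V_j(\ell+1)|\ge F_j(|V_j(\ell)|)$, and hence $|V_j(\ell)|\ge F_j^\ell(0)$. For $j=1$ this is the definition. For $j\ge2$, the word $V_j(\ell+1)$ contains some $V_{j-1}(i)$ with $i\ge2|V_j(\ell)|+1$. That word has length at least $F_{j-1}^i(0)\ge F_j(|V_j(\ell)|)$, by (1).

Finally, $|W(2h+1)|\ge F_{k-1}^{2h+1}(0)\ge F_k(h)$. ∎

**The two formulas.** Suppose that $\mathcal M$, if it halts, does so within $F_{k+1}(t)$ steps. Put $r=2t+1$. Define a functional transduction $g$ by
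$$g(a^{h_0}ba^{h_1}\cdots ba^{h_p})=ba^{\sigma(h_0)}\cdots ba^{\sigma(h_{p-1})}.$$

The formulas $\Psi_1$ and $\Psi_2$ have independent variables $x_1,\dots,x_r,w$. Both require that $w\in\{a,b\}^*$ and that the length of the last 1-block of $w$ lies in $H$. The dependent variables are defined as follows, for $m\in[1,r]$ and $j\in[1,k-1]$. Here $x_0$ stands for $\epsilon$, so in $\Psi_2$ the variable $u_1$ is a constant function of $x_1$.

| variable | value in $\Psi_1$ | value in $\Psi_2$ |
|---|---|---|
| $y_{m,j}$ | $f_j(x_m)$ | $g_j(x_m)$ |
| $u_m$ | $a^{\lvert x_m\rvert_{a_k}}$ | $a^{2\lvert x_{m-1}\rvert+1}$ |
| $u_{r+1}$ | $a^{\lvert w\rvert_b}$ | $a^{\lvert x_r\rvert}$ |
| $z$ | $w$ | $g(w)$ |

**Lemma 10.** *The formulas $\Psi_1$ and $\Psi_2$ are PTL-separable iff $\mathcal M$ does not halt.*

*Proof.* In a common solution we have $w=g(w)$, so the 1-blocks of $w$ have lengths $0,\sigma(0),\sigma^2(0),\dots$. The last length lies in $H$, so $\mathcal M$ halts.

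Conversely, suppose that $\mathcal M$ halts. Put $x_m=W(2|x_{m-1}|+1)$ for $m\in[1,r]$. Then $T=|x_r|\ge F_k^r(0)\ge F_{k+1}(t)$. Taking $w=a^0ba^{\sigma(0)}\cdots ba^{\sigma^T(0)}$ gives a common solution.

It remains to show that every zigzag stabilizes. We call its even terms $\Psi_1$-terms and its odd terms $\Psi_2$-terms. The values of each variable form a chain.

*The variables $x_m$.* We use induction on $m$. Since $x_{m-1}$ stabilizes, $|u_m|$ is bounded on $\Psi_2$-terms, and therefore on all terms. The $\Psi_1$-terms then show that $|x_m|_{a_k}$ is bounded.

Suppose that $x_m$ does not stabilize, and take $j,\ell,\pi$ from Lemma 8. By (c), $j<k$. In every term, $y_{m,j}$ is $j$-aligned with $x_m$. By (b), the length of $y_{m,j}[j,\ell]$ is eventually nondecreasing. On late $\Psi_2$-terms this length is at most $2|\pi|+1$, by (a). On $\Psi_1$-terms it equals the number of letters $a_j$ in $x_m[j,\ell]$, which tends to infinity. This is a contradiction.

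*The variable $w$.* Since $x_r$ stabilizes, $|u_{r+1}|$ is bounded, and hence so is $|w|_b$. Eventually $w$ and $z$ contain a fixed number of letters $b$, so each of their 1-blocks forms a chain. We bound these blocks from left to right. On $\Psi_2$-terms, the length of $z[1,\ell]$ is $0$ if $\ell=0$, and is $\sigma(|w[1,\ell-1]|)$ otherwise. It is therefore bounded, by induction. On $\Psi_1$-terms, $w[1,\ell]=z[1,\ell]$. So $w$ stabilizes.

*The dependent variables.* On $\Psi_1$-terms they are functions of the independent variables, so they stabilize too. ∎

### 3.4 The complexity of the problem

**Theorem 11.** *PTL-separability of SL formulas is*

1. *coNP-complete over a one-letter alphabet;*
2. *$\mathbf F_{k+1}$-complete over a $k$-letter alphabet, for every $k\ge2$;*
3. *Ackermann-complete when the alphabet is part of the input.*

*The lower bounds in 2 and 3 hold for right-sided formulas with functional transducers and without concatenation.*

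*Proof.* Item 1 is proved in Appendix B. By Lemmas 4 and 7 and inequality (2), the problem over $k\ge2$ letters is decidable in time $F_{k+1}(p)$, where $p$ is elementary in the input size, uniformly in $k$. Since $F_{k+1}(p)\le F_\omega(p+k)$, both upper bounds follow.

For the lower bounds, apply Lemma 10 with $t=|\mathcal M|+2$. For item 3, also take $k=t$, so that $F_{k+1}(t)=F_\omega(t)$. The reduction is elementary, and the classes are closed under complement. ∎

**Corollary 12.**

1. *Ackermann-hardness holds for formulas with two variables.*
2. *For all $k\ge2$ and $t$, there are two PTL-separable SL formulas over $k$ letters, of size polynomial in $k+t$, such that every separating Boolean combination uses a piece $\{u\}{\uparrow}$ with a component of $u$ longer than $F_{k+1}(t)$.*

*Proof.* For item 1, take a new letter $\#$. Let $X$ list the independent variables and $Y$ the $d$ dependent ones, each followed by $\#$. A membership constraint on $X$ checks its format and the condition on $w$. One constraint $Y\in\mathcal T(X\cdots X)$, with $d$ copies of $X$, computes one dependent variable from each copy. The number of letters $\#$ is fixed, so the encoding preserves and reflects $\preceq$. Hence it preserves the existence of zigzags.

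For item 2, remove $w$ and $z$. Let $u_{r+1}$ be $a^{|x_r|}$ in $\Psi_1$ and $a^{|x_r|+1}$ in $\Psi_2$. Zigzags stabilize as before and there is no common solution, so the formulas are separable. The choice $x_m=W(2|x_{m-1}|+1)$ gives a solution of each formula. These two solutions differ only in $u_{r+1}$, which is $a^T$ in one and $a^{T+1}$ in the other, with $T\ge F_{k+1}(t)$. A piece that distinguishes them must have the component $a^{T+1}$. ∎

## 4 PTL-Separability of Context-Free Languages

We now apply the same method to context-free languages, that is, to the one-stack case left open in [1]. We may assume that all grammar rules have the form $A\to BC$, $A\to a$ or $A\to\epsilon$.

We use Courcelle's description of downward closures [5], also recalled in the appendix of [1]. Assume that all nonterminals are productive. Write $X\equiv Y$ if each of $X,Y$ occurs in a sentential form derived from the other. If $X$ derives a sentential form containing $X$ twice, then $L(X){\downarrow}=B^*$, where $B$ is the set of letters occurring in $L(X)$. Otherwise
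$$L(X){\downarrow}=B_1^*\Big(\bigcup L(\gamma){\downarrow}\Big)B_2^*$$
for polynomial-time computable sets $B_1,B_2\subseteq\Sigma$. The union ranges over the rules $Y\to\gamma$ such that $Y\equiv X$ and no nonterminal of $\gamma$ is equivalent to $X$.

**Lemma 13.** *The language of a grammar with $N$ nonterminals has exponent $2N+6$.*

*Proof.* A product $P$ of size at most $s$ is accepted by an $\epsilon$-free automaton with states in $[0,s]$ whose transitions never decrease the state. The usual grammar for $L\cap P$ has nonterminals $(p,A,q)$ with $p\le q$. Remove the unproductive ones. Equivalent nonterminals have the same interval $[p,q]$.

Unfolding Courcelle's equations expresses $(L\cap P){\downarrow}$ as a union of products. Each product is read from a binary tree labelled by nonterminals, and each node contributes at most three atoms. No label repeats on a branch. The children of a node with interval $[p,q]$ have intervals $[p,o]$ and $[o,q]$ for some $o$.

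Call a node *wide* if $p<q$. The parent of a wide node is wide. There are at most $sN$ wide nodes on a branch and at most $s$ at each depth, hence at most $s^2N$ in total. The other nodes form at most $s^2N+1$ subtrees. The interval is constant in each of these, so each has fewer than $2^N$ nodes. Thus the product has size at most $9s^2N2^N\le s^{2N+6}$. All these trees can be listed in elementary time. ∎

For the lower bound, let $k\ge3$ and suppose that $\mathcal M$, if it halts, does so within $F_k(t)$ steps. Define $X_1=\{a\}$ and, for $j\in[2,k]$,
$$X_j=\{a_j\,a^h\,a_j\,\gamma: h\in\mathbb N,\ \gamma\in X_{j-1}^{2h+1}\}.$$
Also let
$$Y=\{b\,a^h\,b\,a^{\sigma(h)}:h\in\mathbb N\},\qquad Z=\{a_k\,a^h\,a_k\,\gamma:h\in\mathbb N,\ \gamma\in Y^h\}.$$
In each case we call $a^h$ the *header*, the two letters around it its *delimiters*, and the rest the *body*. These languages are context-free. For instance, $X_j$ is generated by $X_j\to a_jS_j$ and $S_j\to aS_jX_{j-1}X_{j-1}\mid a_jX_{j-1}$.

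Let $I$ consist of the words of $X_k^{2t+1}Z$ whose last 1-block has length in $H$. Let $E$ consist of the words that have an even number of letters other than $a$, and in which every 1-block of odd index equals the preceding 1-block. Both languages have grammars of elementary size.

**Lemma 14.** *The languages $I$ and $E$ are PTL-separable iff $\mathcal M$ does not halt.*

*Proof.* In a word of $I$, the headers are exactly the 1-blocks of odd index. Membership in $E$ therefore says the following. The first factor of a body, or of the whole word, has an empty header. Each later factor has the last 1-block of the previous factor as its header.

Under this condition, a factor from $X_j$ with header $a^h$ ends with the 1-block $a^{\phi_{j-1}(h)}$, where $\phi_1(h)=2h+1$ and $\phi_j(h)=\phi_{j-1}^{2h+1}(0)$. By (1), $\phi_j\ge F_j$. So the header of the factor from $Z$ has length $T=\phi_{k-1}^{2t+1}(0)\ge F_k(t)$, and the last 1-block has length $\sigma^T(0)$. Exactly one word of $X_k^{2t+1}Z$ satisfies the condition. Hence $I\cap E\ne\emptyset$ iff $\mathcal M$ halts.

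Suppose that some zigzag $(x^i)$ does not stabilize. Take $j,\ell,\pi$ from Lemma 8, and put $v^i=x^i[j,\ell]$ for large $i$. Every word of $I$ has exactly $4t+4$ letters $a_k$, so $j<k$. Words of $I$ start with $a_k$, so $\pi\ne\epsilon$. Thus $\pi$ ends with a letter $c$ of rank greater than $j$. There are two cases.

- *The word $\pi$ has an odd number of letters other than $a$.* For even $i$, the letter $c$ opens a header, which is closed by the same letter. So $v^i$ is that header, and (c) forces $j=1$. For odd $i$, membership in $E$ then gives $|v^i|\le|\pi|$. This contradicts (c).

- *The word $\pi$ has an even number of letters other than $a$.* For even $i$, the letter $c$ closes a header of length $h\le|\pi|$. Its body is followed by the end of the word or by a letter whose rank is at least that of $c$. So $v^i$ is a prefix of the body. If the body is in $X_{j'}^{2h+1}$, then $j'\ge j$. For $j'>j$ the block $v^i$ is empty, and for $j'=j$ it has at most $4h+2$ letters $a_j$. If the body is in $Y^h$, then $v^i$ is empty for $j=1$ and has at most $2h$ letters $a_j$ for $j\ge2$. If the body is $a^{\sigma(h)}$, then $|v^i|\le\sigma(h)$. Each possibility contradicts (c).

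So every zigzag stabilizes, and Lemma 1 completes the proof. ∎

**Theorem 15.** *PTL-separability of context-free languages is coNP-complete over one letter, coNEXPTIME-complete over two letters, and $\mathbf F_k$-complete over $k\ge3$ letters. It is Ackermann-complete when the alphabet is part of the input.*

*Proof.* Alphabets of one or two letters are treated in Appendix B. The other upper bounds follow from Lemma 13, the second bound of Lemma 7, and (2). The lower bounds follow from Lemma 14 with $t=|\mathcal M|+2$, taking $k=t+1$ in the last case. ∎

## 5 PosPTL-Separability of String Constraints

By [1], the sets $I$ and $E$ are PosPTL-separable iff $I\cap E{\downarrow}=\emptyset$. No repeated refinement is needed, and the complexity is elementary.

**Theorem 16.** *Over every alphabet with at least two letters, PosPTL-separability is co-2NEXPTIME-complete for SL formulas and coNEXPTIME-complete for right-sided SL formulas.*

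*Proof.* **Upper bounds.** Compute descriptions of $I$ and $E$ by Lemma 2. They have doubly exponential size in general, and exponential size for right-sided formulas. Deleting a cycle from a run replaces its tuple by a subword. So if $I\cap E{\downarrow}$ is nonempty, it contains the tuple of an accepting run without repeated states. Guess such a run for $I$ and a route for $E$, and check that the tuple lies in the pattern of the route (Lemma 3). This takes time polynomial in the descriptions.

**Lower bounds.** We reduce from square tiling. The input is a set of tiles with coloured sides, a prefix of the first row, and $t$ in unary. The question is whether an $M\times M$ square can be tiled, where $M=2^m$. By the usual encoding of computations as tilings [8], this is NEXPTIME-hard for $m=t$ and 2NEXPTIME-hard for $m=2^t$.

A variable $y=\beta_0\theta_0\beta_1\theta_1\cdots$ lists the tiles $\theta_i$ row by row. Each *address* $\beta_i$ is a word over $\{0,1\}^4$. Its four tracks give, in binary, the row and column of the current cell and of the cyclically next cell. An automaton of polynomial size checks that

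- in each address, the next cell is the successor of the current cell;
- the first current cell is all zeros, and the last one is the only one that is all ones;
- the given prefix is respected, and horizontal neighbours match.

We also need the following condition.

$(*)$ Every address has length $m$. At each position, the two next-cell bits of $\beta_i$ equal the two current-cell bits of $\beta_{i+1}$.

Together these conditions force exactly $M^2$ correctly addressed cells.

For $m=t$, we impose $(*)$ by $t$ membership constraints, one for each position, on $t$ copies of $y$.

For $m=2^t$, let $y_0$ be $y$ with each tile replaced by $\#$ and an end marker appended. For $\ell<t$, let $y_{\ell+1}=\mathcal T(y_\ell y_\ell)$. The transducer $\mathcal T$ rejects addresses of odd length. It keeps the odd positions of each address in the first copy and the even positions in the second. It turns the first end marker into a segment separator and copies all other symbols. We require that every address in $y_t$ has length one. This holds iff all addresses in $y$ have length $2^t$. In that case $y_t$ has one segment for each position, listing the letters at that position in order. A membership constraint on $y_t$ then checks the rest of $(*)$.

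Both formulas contain all these constraints. In the first, a further variable $z$ lists the upper colours of all rows except the first. In the second, $z$ lists the lower colours of all rows except the last. Transducers can recognize these rows from the addresses. A common solution exists iff the square can be tiled.

Each variable has the same length in all solutions of both formulas. So a solution of one is a subword of a solution of the other only if they are equal. Hence the formulas are PosPTL-separable iff there is no tiling. They are right-sided when $m=t$. A fixed-length binary code for the letters preserves the whole argument. ∎

## 6 Examples

We close with one example for each of the two reductions of Sections 3 and 4.

**Example 17.** Over $\{a,b\}$, let $\Psi_1$ be $y=x\wedge u=a^{|x|}$, and let $\Psi_2$ be $y=g_1(x)\wedge u=a^{|x|+1}$. The formulas have no common solution. They are nevertheless PTL-inseparable: the solutions with $x=(ab)^i$ show that $\{a,b\}^*\times\{a,b\}^*\times a^*$ is adherent to both.

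Now require in both formulas that $x$ has exactly $p$ letters $b$. As in Lemma 10, every zigzag stabilizes, so a separator exists. The word $x=W(p)=b\,a\,b\,a^3\,b\,a^7\cdots b\,a^{2^p-1}$ satisfies $x=g_1(x)$ and has length $2^{p+1}-2$. Hence every separator must test for the subword $a^{2^{p+1}-1}$ in $u$.

**Example 18.** Write $c=a_3$. In a word of $I\cap E$ from Section 4, a factor from $X_3$ with header $a$ is
$$c\,a\,c\;(b\,b\,a)\,(b\,a\,b\,a^3)\,(b\,a^3\,b\,a^7).$$
The grammar for $I$ checks that there are three iterations and that each maps $h$ to $2h+1$. The language $E$ passes each result to the next iteration. The final value is $7=F_2(1)$.

## References

1. P. A. Abdulla, M. F. Atig, V. Dave, S. N. Krishna. On the separability problem of string constraints. CONCUR 2020. arXiv:2005.09489.
2. P. A. Abdulla, A. Collomb-Annichini, A. Bouajjani, B. Jonsson. Using forward reachability analysis for verification of lossy channel systems. *Formal Methods in System Design* 25, 2004.
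3. C. Aiswarya, S. Mal, P. Saivasan. Satisfiability of context-free string constraints with subword-ordering and transducers. STACS 2024. arXiv:2401.07996.
4. J. H. Conway. Unpredictable iterations. *Proc. Number Theory Conference*, Boulder, 1972.
5. B. Courcelle. On constructing obstruction sets of words. *Bulletin of the EATCS* 44, 1991.
6. W. Czerwiński, W. Martens, T. Masopust. Efficient separability of regular languages by subsequences and suffixes. ICALP 2013.
7. W. Czerwiński, W. Martens, L. van Rooijen, M. Zeitoun, G. Zetzsche. A characterization for decidable separability by piecewise testable languages. *DMTCS* 19(4), 2017.
8. P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*, 1997.
9. J. Goubault-Larrecq, S. Schmitz. Deciding piecewise testable separability for regular tree languages. ICALP 2016.
10. G. Higman. Ordering by divisibility in abstract algebras. *Proc. London Math. Soc.*, 1952.
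11. Š. Holub, T. Masopust, M. Thomazo. On the height of towers of subsequences and prefixes. arXiv:1705.02813.
12. R. Lazić, S. Schmitz. The ideal view on Rackoff's coverability technique. *Information and Computation* 277, 2021.
13. A. W. Lin, P. Barceló. String solving with word equations and transducers: towards a logic for analysing mutation XSS. POPL 2016.
14. R. Mandel, C. Mascle, G. Zetzsche. The complexity of downward closures of indexed languages. LICS 2026. arXiv:2601.19466.
15. A. R. Meyer, D. M. Ritchie. The complexity of loop programs. *Proc. ACM National Conference*, 1967.
16. T. Place, L. van Rooijen, M. Zeitoun. Separating regular languages by piecewise testable and unambiguous languages. MFCS 2013.
17. S. Schmitz. Complexity hierarchies beyond Elementary. *ACM Trans. Comput. Theory* 8(1), 2016. arXiv:1312.5686.
18. L. J. Stockmeyer, A. R. Meyer. Word problems requiring exponential time. STOC 1973.
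19. K. N. Verma, H. Seidl, T. Schwentick. On the complexity of equational Horn clauses. CADE 2005.

# Appendix

## A Proof from Section 2 (Lemma 1)

*2 implies 3.* Every element of a common adherent ideal $D$ lies below an element of $I\cap D$ and below an element of $E\cap D$. Choose such elements alternately.

*3 implies 1.* Along a chain, membership in a piece is eventually constant. So is membership in any PTL.

*1 implies 2.* Assume that no ideal is adherent to both sets. Inclusion is well-founded on downward closed sets $D$. We show by induction that some PTL $S_D\subseteq D$ separates $I\cap D$ from $E$. Take $S_\emptyset=\emptyset$.

Suppose that $D\ne\emptyset$ is not an ideal. Then some $u,v\in D$ have no upper bound in $D$. So $D$ is the union of the smaller downward closed sets $D_1=D\setminus\{u\}{\uparrow}$ and $D_2=D\setminus\{v\}{\uparrow}$. Take $S_D=S_{D_1}\cup S_{D_2}$.

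Suppose that $D$ is an ideal. If $D'=(I\cap D){\downarrow}\ne D$, take $S_D=S_{D'}$. Otherwise $D'=(E\cap D){\downarrow}\ne D$, and we take $S_D=S_{D'}\cup(D\setminus D')$.

The case $D=(\Sigma^*)^n$ gives a separator. ∎

## B Proofs from Sections 3 and 4 (Small Alphabets)

We use the fact that an existential Presburger formula for the Parikh image of a context-free grammar can be computed in polynomial time [19].

**Lemma 19.** *Given existential Presburger formulas for $I,E\subseteq\mathbb N^n$, the existence of a zigzag for the componentwise order is in NP.*

*Proof.* Write the quantifier-free part of each formula as a positive Boolean combination of linear inequalities over $\mathbb N$. Guess a set $U\subseteq[1,n]$. For each formula, guess a set of its inequalities, $Az\ge c$, whose truth implies the quantifier-free part. Then ask for vectors $z,\delta$ over $\mathbb N$, one pair for each formula, such that

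- $Az\ge c$ and $A\delta\ge0$;
- on the free variables, $\delta$ is positive in $U$ and zero outside $U$;
- the two vectors $z$ agree on the free variables outside $U$.

This is an integer linear program, so the test is in NP. If it has a solution, the two rays $z+\lambda\delta$, with $\lambda\in\mathbb N$, yield a zigzag.

Conversely, given a zigzag, let $U$ be its set of unbounded coordinates. The other coordinates are eventually constant. Infinitely many even terms have witnesses $z$ that satisfy the same set of inequalities $Az\ge c$. By Dickson's lemma, the vectors $(z,Az-c)$ have an infinite nondecreasing subsequence. Take $z$ late in this subsequence, and let $\delta$ be the difference between a sufficiently later member and $z$. Do the same for the odd terms. ∎

**One letter (Theorems 11 and 15).** Identify words with their lengths. Concatenation becomes addition, and each automaton, transducer or grammar becomes an existential Presburger formula of polynomial size. Lemmas 1 and 19 give membership in coNP.

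For hardness in Theorem 11, an SL formula is separable from the set of all tuples iff it is unsatisfiable. Satisfiability includes intersection nonemptiness for unary automata, which is NP-hard [18].

For hardness in Theorem 15, take an instance of Subset Sum. Grammars of polynomial size generate the set of subset sums and the target, both in unary. These languages are finite, so they are separable iff they are disjoint.

**Two letters (Theorem 15), upper bound.** By Lemma 13, $I{\downarrow}$ and $E{\downarrow}$ are unions of products of size at most some exponential $s$. If $I{\downarrow}\ne\Sigma^*$, none of its products contains the atom $\Sigma^*$, and so $I{\downarrow}\subseteq(a^*b^*)^s$. Thus $I{\downarrow}=\Sigma^*$ iff $(ab)^{s+1}\in I{\downarrow}$, which can be tested in exponential time. The same holds for $E$.

If both closures equal $\Sigma^*$, the languages are inseparable. Otherwise every zigzag lies in $(a^*b^*)^s$. For $L\in\{I,E\}$, let
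$$L^\sharp=\{(m_1,\dots,m_{2s}):a^{m_1}b^{m_2}\cdots a^{m_{2s-1}}b^{m_{2s}}\in L\}.$$
This is the Parikh image of a grammar of exponential size, obtained by using a separate letter for each of the $2s$ factors.

A zigzag between $I^\sharp$ and $E^\sharp$ gives one between $I$ and $E$. Conversely, along a zigzag of words, the sequence of letters of the maximal one-letter factors is nondecreasing for $\preceq$ and has bounded length. So it is eventually constant. From then on, embeddings match these factors in order, and their lengths, padded with zeros, form a zigzag of vectors. Lemma 19 gives membership in coNEXPTIME.

**Two letters (Theorem 15), lower bound.** Take a nondeterministic Turing machine that runs for $2^t$ steps on a given input, where $t$ is polynomial and accepting computations may be prolonged. Code a configuration by two numbers $(l,r)$. Their digits are the tape contents on the two sides of the head, with the nearest cell least significant and the blank coded by $0$. The scanned cell and the state are the lowest digits of $r$.

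Each move is then an instance of one of finitely many rules
$$(\alpha_1x+\beta_1,\ \alpha_2y+\beta_2)\to(\alpha_3x+\beta_3,\ \alpha_4y+\beta_4),\qquad x,y\in\mathbb N,$$
with natural coefficients. Hence $S=\{a^rba^lba^{l'}ba^{r'}b:(l,r)\to(l',r')\}$ is context-free.

Let $(l_0,r_0)$ be the initial configuration. Let $I$ consist of the words of $a^{l_0}ba^{r_0}b\,S^{2^t}$ whose last configuration is accepting, and let
$$E=\{a^lba^rba^rba^lb:l,r\in\mathbb N\}^*\,a^*ba^*b.$$
Repeated doubling gives grammars of polynomial size. The languages intersect iff the machine accepts.

In a zigzag, the number of letters $b$ is fixed by $I$, so each exponent is nondecreasing. Each exponent is also bounded in terms of the earlier ones: $I$ bounds $l_0,r_0$ and the exponents $l',r'$ of each move, and $E$ bounds the exponents $r,l$ of each move. So every zigzag stabilizes, and the languages are separable iff the machine rejects. ∎
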